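\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha}

\begin{document}

\title[Weakly dispersive KP-II on the cylinder]
{On global well-posedness of weakly dispersive KP-II equations on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the KP-II equation with dispersion $|D_x|^\al\partial_x$ is globally well-posed in $L^2(\R\times\T)$ for all $\frac43<\al<2$. This is the whole $L^2$-subcritical part of the weakly dispersive range, where the equation is quasilinear. The proof rests on bilinear Strichartz estimates on rescaled cylinders that survive a frequency-dependent gauge transform.
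\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of main results}
The subject of this article is the KP-II equation with weak dispersion on the cylinder,
\begin{equation}\label{kp}
\begin{cases}
u_t-|D_x|^\al u_x+\partial_x^{-1}u_{yy}=\partial_x(u^2),\\
u(0,x,y)=u_0(x,y),\quad (x,y)\in\R\times\T,
\end{cases}
\end{equation}
with real data. The usual KP-II equation is the case $\al=2$. The linear flow is $S(t)=e^{it\omega(D)}$, where $\omega(\xi,\eta)=\xi|\xi|^\al-\eta^2/\xi$. A solution is a function $u\in C_tL^2$ whose Fourier transform obeys Duhamel's formula at almost every frequency.

The $L^2$ norm is conserved, and it is subcritical for the scaling exactly when $\al>\frac43$. On $\R^2$, Hadac \cite{Had} proved global well-posedness in $L^2$ down to this exponent. On the cylinder the problem is quasilinear for $\al<2$, and the corresponding statement has been known only above the threshold $\al^*$ reached by Herr, Schippa and Tzvetkov \cite{HST}. We obtain the full range.

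\begin{thm}\label{main}
Let $\frac43<\al<2$. For every real $u_0\in H^\infty(\R\times\T)$, equation \eqref{kp} has a unique solution $u\in C(\R;H^\infty)$. For every $T>0$, the map $u_0\mapsto u$ extends uniquely to a continuous map from $L^2(\R\times\T;\R)$ to $C([-T,T];L^2)$. The functions so obtained solve \eqref{kp} and conserve the $L^2$ norm.
\end{thm}

\begin{rem}
There is no condition on the size, the decay or the low frequencies of the data.
\end{rem}

\begin{rem}
For $\al<\frac43$ the second Picard iterate is unbounded in $L^2$, even for data without low frequencies; see Appendix \ref{app}. We do not treat the critical case $\al=\frac43$, and we do not claim uniqueness among all solutions in $C_tL^2$.
\end{rem}

The starting point is the following estimate on the rescaled cylinder $\R\times\T_\lambda$, where $\T_\lambda=\R/2\pi\lambda\Z$. Here $P_N$ is the projection to $N/2<|\xi|\le N$.

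\begin{thm}\label{free}
Let $\frac43<\al<2$, $\lambda\ge1$, $N\ge1$ and $0<M\ll N$. Then
\begin{equation}\label{bil}
\|S(t)P_Mf\,S(t)P_Ng\|_{L^2([0,1]\times\R\times\T_\lambda)}
\lesssim\Big(\frac{M}{N^{\al/2}}+\frac1\lambda\frac{M^{1/2}}{N^{\al/2}}\Big)^{\frac12}\|f\|_2\|g\|_2 .
\end{equation}
\end{thm}

Both terms are needed, as Appendix \ref{app} shows. The decisive step is Proposition \ref{robust}. It says that for large $M$ the bound loses only a logarithm when each wave is cut into small frequency boxes and each piece is multiplied by its own variable phase.

\subsection{Background and motivations}
\subsubsection{KP-II equations}
For $\al=2$, global well-posedness in $L^2$ is due to Bourgain \cite{Bou} on $\R^2$ and $\T^2$. Molinet, Saut and Tzvetkov \cite{MST2} proved it on $\R\times\T$, the domain on which line solitons have finite mass. On $\R^2$ the local theory reaches the critical space \cite{HHK}. These results, like \cite{Had}, come from Picard iteration.

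On the cylinder, solutions independent of $y$ solve the fractional KdV equation. For $\al<2$ its flow is not $C^2$ in any Sobolev space \cite{MST1}, so a direct iteration must fail. Well-posedness in $L^2(\R)$ for that equation was proved by Herr, Ionescu, Kenig and Koch \cite{HIKK}.

The closest earlier work is \cite{HST}. It derives essentially sharp $L^4$ estimates for $S(t)$ from decoupling and proves global well-posedness of \eqref{kp} in $L^2$ for $\al^*<\al<2$. The threshold comes from the method, and its authors expect that it can be lowered. Near $\al=\frac43$ there is no room to lose any fixed power of the frequency, for instance by summing over short time intervals. We therefore work on unit time intervals throughout.

\subsubsection{Measure estimates on waveguides}
Our key tool is taken from Deng, Fan, Yang, Zhao and Zheng \cite{DFYZZ}, who build on \cite{TT}. For the Schr\"odinger flow on $\R\times\T_\lambda$ they reduce a bilinear estimate to the measure of a thin annulus in $\R\times\lambda^{-1}\Z$. They bound this measure by the area plus $\lambda^{-1}$ times the longest horizontal chord. The same principle is applied to semi-algebraic sets in \cite{DWWZ}, by means of \cite{BGZZ}. Our observation is that for \eqref{kp} the chord is so much smaller than the area that it can be paid many times, once for each box of a gauge transform.

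\subsubsection{Other ingredients}
The gauge transform goes back to Tao \cite{TaoBO}. Building it from the low frequencies of the data, with a separate phase on each frequency interval of length $N^{1/2}$, is the idea of \cite{HIKK}. Our phases must also depend on $t$, $y$ and $\eta/\xi$. The extra weight on high modulations follows \cite{Bou,Had}, and the Whitney decomposition follows \cite{TVV}. Different pairings of the four frequencies in different regions are also used in \cite{DZZ}.

\subsection{Structure of the article}
Section 2 contains the measure lemma and the definition of gauged waves. Section 3 explains the geometry and proves the bilinear estimates. Section 4 proves Theorem \ref{main}. The Appendix gives the examples.

\subsection{Notations}
A frequency is $\zeta=(\xi,\eta)$, and $\theta=\eta/\xi$ is its slope. We have
\[
\nabla\omega=(r^2,-2\theta),\qquad r:=\big((\al+1)|\xi|^\al+\theta^2\big)^{1/2}.
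\]
The spatial and space-time Fourier transforms are $\hat g$ and $\tilde g$. The modulation is $\sigma=\tau-\omega(\zeta)$, and $\cL=\partial_t-i\omega(D)$. A free wave is a function $f=S(t)f(0)$, and then $\|f\|$ means $\|f(0)\|_2$. The space $H^{s_1,s_2}$ has the weight $\jb\xi^{s_1}\jb\eta^{s_2}$.

We fix $\al\in(\frac43,2)$ and put $\varepsilon=\frac{3\al}4-1>0$. We choose a small $\kappa\ll\varepsilon$, put $b=\frac12+\kappa$, and then choose a large dyadic $N_0$. We write $A\lessapprox B$ for $A\lesssim N^{C\kappa}B$, where $N$ is the largest frequency present and $C$ is absolute. No constant depends on $\lambda\geq1$. The function $\psi(t)$ is a smooth real cutoff equal to $1$ on $[-1,1]$.

\section{Preliminary}
\subsection{The measure on frequency space}
For $E\subset\R^2$ let $E_\eta=\{\xi:(\xi,\eta)\in E\}$ be the chord at height $\eta$. Put $|E|_\lambda=\lambda^{-1}\sum_{\eta\in\lambda^{-1}\Z}|E_\eta|$.

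\begin{lem}\label{chord}
Let $E$ run through a family of sets defined by a fixed finite system of inequalities, built from rational operations, real powers and real parameters. Then every line meets $E$ in $O(1)$ intervals, and
\[
|E|_\lambda\le\operatorname{area}(E)+C\lambda^{-1}\sup_{\eta\in\R}|E_\eta|.
\]
\end{lem}

\begin{proof}
The family is definable in the real exponential field, which is o-minimal \cite{Wil}. In such a structure, the members of a definable family of subsets of $\R$ have boundedly many components. Likewise, the members of a definable family of functions on $\R$ have boundedly many intervals of monotonicity \cite[Chapter 3]{vdD}. The first fact gives the first claim and shows that $\eta\mapsto|E_\eta|$ is definable. On each interval of monotonicity of this function, compare the sum with the integral.
\end{proof}

All sets measured below are of this kind. If $\zeta=\zeta_1+\zeta_2$ and $\xi_1,\xi_2>0$, the resonance function is
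\begin{equation}\label{res}
\Omega:=\omega(\zeta)-\omega(\zeta_1)-\omega(\zeta_2)
=\xi^{\al+1}-\xi_1^{\al+1}-\xi_2^{\al+1}+\frac{\xi_1\xi_2}{\xi}(\theta_1-\theta_2)^2 .
\end{equation}
The last term equals $(\xi_2\eta_1-\xi_1\eta_2)^2/(\xi\xi_1\xi_2)$. By symmetry, for arbitrary signs,
\begin{equation}\label{res2}
|\Omega|\sim|\xi|_{\min}|\xi|_{\max}^\al+\Big|\frac{\xi_1\xi_2}{\xi}\Big|(\theta_1-\theta_2)^2,
\end{equation}
where the minimum and maximum are over the three frequencies.

\subsection{$X^b$ spaces and transference}
Let $\|g\|_{X^b}=\|\jb\sigma^b\tilde g\|_2$. For $A_1,A_2\subset\R^2$ put
\[
K^\pm=\sup_{\tau,\zeta}\big|\{\zeta_1\in A_1:\ \zeta_2:=\zeta\mp\zeta_1\in A_2,\
|\omega(\zeta_2)\pm\omega(\zeta_1)-\tau|\le1\}\big|_\lambda ,
\]
and $K(A_1,A_2)=\min(K^+,K^-)$.

\begin{lem}\label{transfer}
Let $f$ be a free wave with frequencies in $A_1$, and let $g$ have frequencies in $A_2$. Then
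\[
\|fg\|_{L^2_{t,x,y}}\lesssim K(A_1,A_2)^{1/2}\|f\|\,\|g\|_{X^b}.
\]
The same holds for $f\in X^b$, with $\|f\|_{X^b}$ in place of $\|f\|$.
\end{lem}

\begin{proof}
We have $\int\jb{\tau-\omega(\zeta_1)-\omega(\zeta-\zeta_1)}^{-2b}d\zeta_1\lesssim K^+$, the integral being over $\zeta_1\in A_1\cap(\zeta-A_2)$. Cauchy--Schwarz in the convolution gives the bound with $K^+$. Since $|fg|=|\bar fg|$, it also holds with $K^-$. Finally, any $f\in X^b$ can be written as
\begin{equation}\label{super}
f=\int e^{i\sigma t}f_\sigma\,d\sigma,\qquad f_\sigma\text{ free},\qquad
\int\|f_\sigma\|\,d\sigma\lesssim\|f\|_{X^b}. 
\end{equation}
This gives the last statement.
\end{proof}

\subsection{Boxes and gauged waves}
Let $N\ge N_0$ be dyadic. At frequency $N$ we measure distances by the sup norm in the coordinates $(\xi,N^{1-\al/2}\theta)$. An \emph{$h$-square} is a square of side $h$ in these coordinates. A \emph{box} $\beta$ is a $4N^{1/2}$-square whose center $\zeta_\beta$ lies on the grid $(N^{1/2}\Z)^2$ and has $N/4\le|\xi_\beta|\le4N$.

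To a box we attach the linear coordinates $(\xi,m)$, where $m=N^{-\al/2}(\eta-\theta_\beta\xi)$, and the function
\[
\omega_\beta(\zeta):=\omega(\zeta)-\nabla\omega(\zeta_\beta)\cdot\zeta
=\xi|\xi|^\al-(\al+1)|\xi_\beta|^\al\xi-N^\al m^2/\xi .
\]
Derivatives of symbols attached to $\beta$ are taken in $(\xi,m)$. In these coordinates $\beta$ is comparable to a square of side $N^{1/2}$. The formula gives
\begin{align}
|\partial^k\omega_\beta|&\lesssim N^{\al-|k|/2}
&&\text{within distance $O(N^{1/2})$ of $\beta$, for }|k|\ge1,\label{symb}\\
|\omega_\beta(\zeta)|&\gtrsim N^\al(|\xi|+|m|)&&\text{for }|\xi|\ll N.\label{ellip}
\end{align}
We also attach to $\beta$ the vector fields
\[
V_1=\partial_x,\qquad V_2=N^{-\al/2}(\partial_y-\theta_\beta\partial_x),\qquad
V_3=N^{-\al}\big(\partial_t-\nabla\omega(\zeta_\beta)\cdot\nabla\big),
\]
so that $\cL=N^\al V_3-i\omega_\beta(D)$.

\begin{defn}
An \emph{amplitude} for $\beta$ is a function $a(t,x,y)$ such that
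\begin{enumerate}
\item[(i)] $|a|\le1$;
\item[(ii)] the symbols of $V_1,V_2,V_3$ have modulus at most $1$ on the support of $\tilde a$;
\item[(iii)] $\|[\cL,a]g\|_2\le N^{\al/2}\|g\|_{X^b}$ whenever $g$ has frequencies in $\beta$.
\end{enumerate}
A \emph{gauged wave} of frequency $N$ is a sum $v=\sum_\beta a_\beta g_\beta$ over the boxes at frequency $N$, where $a_\beta$ is an amplitude and $g_\beta$ has frequencies in $\beta$. We call $g=(g_\beta)$ its \emph{profile}. Norms of $g$ are summed in $\ell^2$ over $\beta$.
\end{defn}

The constant $1$ is an amplitude. Gauged waves are preserved by complex conjugation, and by translating each term separately in space. We record three more facts.

\smallskip
\noindent\textbf{(F1)} Multiplication by an amplitude moves a frequency in $\beta$ by a distance $O(1)$, and its modulation by $O(N^\al)$. This follows from (ii) and \eqref{symb}.

\smallskip
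\noindent\textbf{(F2)} We have $\|a_\beta g_\beta\|_{X^b}\lessapprox N^{\al/4}\|g_\beta\|_{X^b}$. If $g_\beta$ has modulation $O(N^\al)$, then
\begin{equation}\label{Lv}
\|\cL(a_\beta g_\beta)\|_2\lesssim N^{\al/2}\|g_\beta\|_{X^b}.
\end{equation}
Indeed, \eqref{Lv} follows from (iii), and interpolation with $L^2$ gives the first bound for such $g_\beta$. Larger modulations lose nothing, by (F1).

\smallskip
\noindent\textbf{(F3)} Suppose that $|\partial_\zeta^kp_\beta(\zeta',\zeta)|\lesssim AN^{-|k|/2}$ for all $k$, within distance $O(N^{1/2})$ of $\beta$. After a cutoff, Fourier inversion gives
\[
p_\beta(\zeta',\zeta)=A\int_{\R^2}c_\beta(\zeta',\nu)\,e^{iN^{-1/2}\nu\cdot(\xi,m)}\,\frac{d\nu}{\jb\nu^3},
\qquad|c_\beta|\lesssim1 .
\]
So the bilinear operator with symbol $p_\beta$ is $A$ times an average of products, in which the first factor receives a bounded multiplier and the second is translated. If $p_\beta$ is equally smooth in $\zeta'$, both factors are only translated. The averaging measure does not depend on $\beta$.

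\section{Proof of the bilinear estimates}
\subsection{Geometric heuristic}
This subsection is only motivation. Let $\xi_1\sim M\ll\xi_2\sim N$. The set in the definition of $K^-$ is a thin neighborhood of a curve. Its area is $MN^{-\al/2}$. The curve is horizontal where the two waves have the same $x$-velocity, and the chord there has length $M^{1/2}N^{-\al/2}$. The nonlinearity costs $N$, and \eqref{res2} gains $(MN^\al)^{-1/2}$. For $\lambda=1$ the balance is
\[
N(MN^\al)^{-1/2}K^{1/2}\sim N^{-\varepsilon}\max(1,M^{-1/4}).
\]
Thus only the frequencies $M<1$, for which the chord exceeds the area, obstruct an iteration. We will remove them with a gauge.

The gauge acts differently on each box, but it does not change the modulus of the piece living in one box. We may therefore cut the curve into arcs, one for each pair of boxes, and apply Lemma \ref{chord} to each arc. The areas add up to the old area, while the chord is paid repeatedly. For $M\ge1$ there are about $M^{1/2}$ arcs near the tangency. This is exactly the ratio of area to chord, so nothing is lost.

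\subsection{Proof of Theorem \ref{free}}
By conjugating factors we may assume that all $\xi$-frequencies are positive. A prime denotes $d/d\xi_1$ at fixed $\eta_1$ and $\zeta$.

\begin{lem}\label{diff}
Let $A_1,A_2$ be rectangles in the coordinates $(\xi,\theta)$, on which $\xi_1\sim M$, $\xi_2\sim N$ and $\xi_2-\xi_1\gtrsim d>0$. Let $J$ be the range of $\theta_1$. Then the sets defining $K^-(A_1,A_2)$ have
\[
\text{area}\lesssim\frac{M|J|}{dN^{\al-1}+\inf(\theta_1-\theta_2)^2},\qquad
\text{chords}\lesssim\min\Big\{\frac{(MN/d)^{1/2}}{\inf r_2},\frac1{\inf|r_1^2-r_2^2|}\Big\}.
\]
If $M\ll N$, the area is $O(MN^{-\al/2})$ for any $J$.
\end{lem}

\begin{proof}
Let $F=\omega(\zeta_2)-\omega(\zeta_1)$ with $\zeta_2=\zeta+\zeta_1$. In the coordinates $(\xi_1,\theta_1)$ the area element is $\xi_1\,d\xi_1d\theta_1$, and
\[
\partial_{\xi_1}F\big|_{\theta_1}=(\al+1)(\xi_2^\al-\xi_1^\al)+(\theta_2-\theta_1)^2 .
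\]
This gives the first area bound. If $M\ll N$, then $|\theta_2-\theta_1|=\frac\xi{\xi_2}|\theta-\theta_1|\sim|\theta-\theta_1|$. So the area is at most $CM\int(N^\al+s^2)^{-1}ds\lesssim MN^{-\al/2}$.

Along a chord $F'=r_2^2-r_1^2$, which gives the second chord bound. At fixed $\eta$ we have $\partial_\xi(r^2)=c_\al\xi^{\al-1}-2r^2/\xi$, with $c_\al=(\al+1)(\al+2)$. Hence
\[
(\xi_1^2F')'=c_\al\xi_1^2(\xi_2^{\al-1}-\xi_1^{\al-1})+2r_2^2\,\frac{\xi_1(\xi_2-\xi_1)}{\xi_2}
\gtrsim M^2\Lambda,\qquad\Lambda:=\frac{d\inf r_2^2}{MN}.
\]
On each interval of the chord there is thus a point $\xi_*$ with $|F'|\gtrsim\Lambda|\xi_1-\xi_*|$. The interval has length $O(\Lambda^{-1/2})$.
\end{proof}

Take $d=N$ and use $r_2\gtrsim N^{\al/2}$. Lemmas \ref{chord} and \ref{transfer}, with second factor $\psi(t)S(t)P_Ng$, give \eqref{bil}. This proves Theorem \ref{free}. \qed

\smallskip
We note two related bounds. Let $f$ be a free wave supported in $|\xi|\le M\le N_0$, and let $g$ have $|\xi|\sim N\gg M$. Summing over dyadic pieces of $f$, we get
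\begin{equation}\label{lowhigh}
\|fg\|_2\lesssim M^{1/4}N^{-\al/4}\|f\|\,\|g\|_{X^b}.
\end{equation}
If $f$ and $g$ both have $|\xi|\lesssim1$, then
\begin{equation}\label{lowlow}
\|fg\|_2\lesssim\|f\|\,\|g\|_{X^b},
\end{equation}
and likewise for $f\in X^b$. Indeed, $\omega(\zeta_1)+\omega(\zeta-\zeta_1)$ is quadratic in $\eta_1$ with leading coefficient $-1/\xi_1-1/\xi_2$. So for each $\xi_1$ the variable $\eta_1$ lies in two intervals of length $O(1)$, and $K^+\lesssim1$.

\subsection{Comparable frequencies}
\begin{lem}\label{squares}
There is a constant $C_1$ with the following property. Let $A_1,A_2\subset\{\xi\sim N,\ \theta\ge0\}$ be $h$-squares, with $h\le N^{1/2}$, whose centers are at distance $d\ge C_1h$. Then
\[
K(A_1,A_2)\lesssim N^{1-\al/2}\min(1,N^{1/2}/d).
\]
\end{lem}

\begin{proof}
If $d\le1$, all chords are shorter than $1$. So we assume $d\ge1$ when we estimate chords. Fix $1\ll C_0\ll C_1$.

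\textbf{Case 1.} The centers differ by at least $d/(4C_0)$ in $\xi$. Then $d\lesssim N$. By Lemma \ref{diff}, the area is $O(N^{1-\al/2}h/d)$ and the chords are $O(N^{1-\al/2}d^{-1/2})$. Both are acceptable.

\textbf{Case 2.} Otherwise, throughout $A_1\times A_2$,
\[
|\theta_1-\theta_2|\sim dN^{\al/2-1},\qquad|\theta_1-\theta_2|\ge C_0N^{\al/2-1}|\xi_1-\xi_2|.
\]
We estimate $K^+$. Let $G=\omega(\zeta_1)+\omega(\zeta-\zeta_1)$. Since $\partial_{\eta_1}G=2(\theta_2-\theta_1)$, the area is again $O(N^{1-\al/2}h/d)$. Moreover,
\begin{align*}
G'&=(\al+1)(\xi_1^\al-\xi_2^\al)+(\theta_1+\theta_2)(\theta_1-\theta_2),\\
G''&=\al(\al+1)(\xi_1^{\al-1}+\xi_2^{\al-1})-2\theta_1^2/\xi_1-2\theta_2^2/\xi_2 .
\end{align*}
Where $\theta_1+\theta_2\le cN^{\al/2}$ with $c$ small, we have $G''\gtrsim N^{\al-1}$. This part of a chord has length $O(N^{1-\al/2}N^{-1/2})$, and it is empty unless $d\lesssim N$. Elsewhere $|G'|\gtrsim dN^{\al-1}$, provided $C_0\gg1/c$. That part has length $O(1/d)$. Now apply Lemma \ref{chord}.
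\end{proof}

\subsection{Gauged waves}
\begin{prop}\label{robust}
Let $u,v$ be gauged waves of frequencies $M\le N$, with profiles $f,g$. Then
\begin{equation}\label{rob}
\|uv\|_{L^2_{t,x,y}}\lesssim M^{1/2}N^{-\al/4}\log N\,\|f\|_{X^b}\|g\|_{X^b}.
\end{equation}
\end{prop}

\begin{proof}
Write $g=\sum_{k\in\Z}e^{ikt}g^k$, where $g^k$ has modulation at most $1$ and $\sum\|g^k\|_2\lesssim\|g\|_{X^b}$. Do the same for $f$. We may thus assume that both profiles have modulation at most $1$. We may also assume that their frequencies lie in a compact subset of $\{\xi>0\}$. For a set $A$ of frequencies put
\[
g_A=(\one_A(D)g_\beta)_\beta,\qquad v_A=\sum_\beta a_\beta\one_A(D)g_\beta ,
\]
and define $f_A,u_A$ in the same way. If $R$ and $R'$ each meet $O(1)$ boxes, then $|a_\beta|\le1$ and Lemma \ref{transfer} give
\begin{equation}\label{piece}
\|u_Rv_{R'}\|_2^2\lesssim K(R,R')\|f_R\|_2^2\|g_{R'}\|_2^2 .
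\end{equation}

Say that $(R,R')$ \emph{contributes} to $(\tau,\zeta)$ if this point lies in the Fourier support of $u_Rv_{R'}$. By (F1), there are then $\zeta_1,\zeta_2$ within distance $O(1)$ of $R,R'$ such that
\begin{equation}\label{contrib}
\zeta_1+\zeta_2=\zeta,\qquad\Omega=\omega(\zeta)-\tau+O(N^\al).
\end{equation}
Let $R,R'$ run through tilings of two sets $A,A'$. Cauchy--Schwarz at each $(\tau,\zeta)$ and \eqref{piece} yield
\begin{equation}\label{arcs}
\|u_Av_{A'}\|_2^2\lesssim\Big(\sup_{\tau,\zeta}\sum_{(R,R')\text{ contributing}}K(R,R')\Big)\|f_A\|_2^2\|g_{A'}\|_2^2 .
\end{equation}

\textbf{Case 1.} $M\ll N$. Tile both frequency regions by $M^{1/2}$-squares. In the slope variable, $R$ has height $\delta=M^{(\al-1)/2}$ and $R'$ has height $\delta'=M^{1/2}N^{\al/2-1}\le\delta$. Say that $R$ is in row $j$ if its slopes are $[j\delta,(j+1)\delta]$. Fix $(\tau,\zeta)$, and let $\theta$ and $r$ refer to $\zeta$. Then $\xi\sim N$ and $r\gtrsim N^{\al/2}$.

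We first show that each row contains $O(1)$ contributing pairs. Put $s=\theta_1-\theta$, so that
\[
\theta_2=\theta-\frac{\xi_1}{\xi_2}s,\qquad
\Omega=\xi^{\al+1}-\xi_1^{\al+1}-\xi_2^{\al+1}+\frac{\xi\xi_1}{\xi_2}s^2 .
\]
Let $\Theta_j=N^{\al/2}+|j\delta-\theta|$. In row $j$ we have $\partial_{\xi_1}\Omega\sim\Theta_j^2$ and $|\partial_s\Omega|\lesssim M\Theta_j$. So two solutions of \eqref{contrib} in this row differ by
\[
|\Delta\xi_1|\lesssim\frac{N^\al+M\Theta_j\delta}{\Theta_j^2}\lesssim M^{1/2},\qquad
|\Delta\theta_2|\lesssim\frac{M\delta+\Theta_j|\Delta\xi_1|}N\lesssim\frac{M\delta+N^{\al/2}}N\lesssim\delta' .
\]
This proves the claim.

Now bound $K(R,R')$ by Lemmas \ref{chord} and \ref{diff}. The areas add up to at most $C\sum_jM\delta/\Theta_j^2\lesssim MN^{-\al/2}$. For the chords, note that on a contributing pair in row $j$,
\[
r_1=|j|\delta+O(M^{\al/2}),\qquad r_2=r+O\Big(\frac MN(r+|j|\delta)\Big).
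\]
Put $W=M^{\al/2}+Mr/N$, so that $1\le\delta\le W\ll r$. There are $O(W/\delta)$ rows with $\big||j|\delta-r\big|\le CW$. In these rows $r_2\sim r$, and the chords add up to
\[
\lesssim\frac W\delta\cdot\frac{M^{1/2}}r=\frac Mr+\frac{M^{2-\al/2}}N\lesssim MN^{-\al/2}.
\]
In the other rows $|r_1^2-r_2^2|\gtrsim\big||j|\delta-r\big|(r+|j|\delta)$. Their chords add up to $O\big((r\delta)^{-1}\log(r/W)\big)=O(N^{-\al/2}\log N)$. By \eqref{arcs}, this proves \eqref{rob}.

\textbf{Case 2.} $M\sim N$. By H\"older's inequality it suffices to take $u=v$. Splitting $g$ and reflecting in $y$, we may assume $\theta\ge0$.

Use the dyadic grids of $h$-squares, $h\in2^\Z N^{1/2}$. Call two $h$-squares close if their centers are within $2C_1h$. Write $Q\sim Q'$ if they are not close but their parents are. Then
\begin{equation}\label{whit}
v^2=\sum_{h\ge N^{1/2}}\ \sum_{Q\sim Q'}v_Qv_{Q'}+\sum_{\substack{Q,Q'\text{ close}\\h=N^{1/2}}}v_Qv_{Q'} .
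\end{equation}
The slope of $\zeta_1+\zeta_2$ lies between $\theta_1$ and $\theta_2$. So for fixed $h$ the products in \eqref{whit} have boundedly overlapping frequency supports.

Fix $Q\sim Q'$ of side $h=nN^{1/2}$, and tile them by $N^{1/2}$-squares $R,R'$. Lemma \ref{squares} gives $K(R,R')\lesssim N^{1-\al/2}/n$. We claim that $O(n)$ pairs contribute to a given $(\tau,\zeta)$.

To see this, put $p=|\xi_1-\xi_2|$ and $q=|\theta_1-\theta_2|$, and fix the signs of these two differences. Let $\delta=N^{(\al-1)/2}$. Then $p\lesssim\min(h,N)$ and $q\lesssim n\delta$. Cut the range of $p$ into $n$ equal intervals, and the range of $q$ into intervals of length $\delta$. Since $\theta_1=\theta\pm q\xi_2/\xi$ and $\theta_2=\theta\mp q\xi_1/\xi$, each resulting cell corresponds to $O(1)$ pairs $(R,R')$. By \eqref{res}, $\Omega$ decreases in $p$, and it grows by $\gtrsim k^2N^\al$ when $q$ grows by $k\delta$. So on each diagonal $\{(i-k,j+k):k\in\Z\}$ only $O(1)$ cells meet \eqref{contrib}. There are $O(n)$ diagonals, which proves the claim.

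By \eqref{arcs},
\[
\|v_Qv_{Q'}\|_2^2\lesssim N^{1-\al/2}\|g_Q\|_2^2\|g_{Q'}\|_2^2 .
\]
Hence each of the $O(\log N)$ scales $h\lesssim N$ contributes $O(N^{1/2-\al/4}\|g\|_2^2)$ to $\|v^2\|_2$. For $h\gg N$, the product $v_Qv_{Q'}$ has modulation $\sim h^2N^{\al-1}$, by \eqref{res} and \eqref{contrib}. These scales are therefore almost orthogonal. Since the sets $Q\times Q'$ are disjoint, together they obey the same bound.

The last sum in \eqref{whit} has squared norm $\lesssim\sum_{Q,\beta}\|\one_Q(D)g_\beta\|_4^4$, in which no amplitude appears. For each $\one_Q(D)g_\beta$, continue the Whitney decomposition down to $h\sim N^{-1}$. Separated pairs have $K\lesssim N^{1-\al/2}$ by Lemma \ref{squares}. The terminal squares have $K\lesssim h(hN^{\al/2}+1)\lesssim1$. There are $O(\log N)$ scales, and \eqref{rob} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{Setting up}
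If $u$ solves \eqref{kp}, then $\ell^{-\al}u(\ell^{-\al-1}t,\ell^{-1}x,\ell^{-1-\al/2}y)$ solves it on $\R\times\T_\lambda$ with $\lambda=\ell^{1+\al/2}$. The $L^2$ norm is multiplied by $\ell^{-\varepsilon}$. So it is enough to treat $\|u_0\|_2\le\delta_0$ on $\R\times\T_\lambda$, with $\delta_0$ small and independent of $\lambda\ge1$.

Write $u=z+w$, where $z=S(t)\one_{|\xi|\le1}(D)u_0$. The equation becomes
\begin{equation}\label{weq}
\cL w-2\partial_x(zw)=\partial_x(w^2+z^2),\qquad w(0)=w_0:=\one_{|\xi|>1}(D)u_0 .
\end{equation}

Choose smooth even real functions $\varphi_1,\varphi_2$, supported in $\frac12\le|\xi|\le2$ and in $[-1,1]$, with $\sum_{N\in2^\Z}\varphi_1(\cdot/N)^2=1$ and $\sum_{k\in\Z}\varphi_2(\cdot-k)^2=1$. For a box $\beta$ at frequency $N$ let $P_\beta$ have the symbol
\[
\chi_\beta=\varphi_1(\xi/N)\,\varphi_2\big(N^{-1/2}(\xi-\xi_\beta)\big)\,\varphi_2\big(N^{(1-\al)/2}(\theta-\theta_\beta)\big).
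\]
From now on $\beta$ runs over the boxes at all frequencies $N\ge N_0$, and over one extra index $\beta=0$. For this index the ``box'' is $\{|\xi|\le N_0\}$, the only amplitude is $1$, and $\chi_0\ge0$ is defined by $\sum_\beta\chi_\beta^2=1$. By (F3), a sum $\sum P_\beta(a_\beta g_\beta)$ over the boxes at one frequency is an average of gauged waves. We use this without further comment.

Let
\[
\rho=\jb\sigma^b\Big(1+\frac{\jb\sigma}{|\xi|^{\al+1}}\Big)^{\frac1{2\al}} .
\]
Let $Y$, $Y'$ and $\cN$ be the $L^2$ spaces with the Fourier weights $\rho$, $\jb\sigma/\rho$ and $\rho/\jb\sigma$. Thus $\cN$ is dual to $Y'$. For families $(g_\beta)$, a superscript $s\in\{0,20\}$ means that the components at frequency $N$ carry the weight $N^s$. Nonlinearities are measured by
\[
\|F\|_{Z^s}=\sup\big\|(\bar a_\beta P_\beta F)_\beta\big\|_{\cN^s},
\]
the supremum being over all families of amplitudes. Equivalently, for $s=0$, one tests $F$ against $\sum P_\beta(a_\beta h_\beta)$ with $\|h\|_{Y'}\le1$. Since $\rho/\jb\sigma\lesssim1+|\xi|^{-1}$,
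\begin{equation}\label{ZL2}
\|F\|_{Z^0}\lesssim\|(1+|\xi|^{-1})\tilde F\|_2 .
\end{equation}

The main nonlinear estimate is proved in Section \ref{secquad}.

\begin{prop}\label{quad}
Let $w^j=\sum_\beta P_\beta(a^j_\beta g^j_\beta)$ with arbitrary amplitudes. Then
\begin{equation}\label{quadest}
\|\partial_x(w^1w^2)\|_{Z^s}\lesssim\|g^1\|_{Y^s}\|g^2\|_{Y^0}+\|g^1\|_{Y^0}\|g^2\|_{Y^s}.
\end{equation}
\end{prop}

\subsection{The gauge}
Let $\beta$ be a box at frequency $N$. Let $z_\beta$ be the part of $z$ with $N^{-10}\le|\omega_\beta(\zeta)|\le N^{\al-\kappa}$. Define the real free wave $\phi_\beta$ by
\[
\hat\phi_\beta=\frac{2\xi_\beta}{i\omega_\beta}\,\hat z_\beta,\qquad\text{so that}\quad N^\al V_3\phi_\beta=2\xi_\beta z_\beta .
\]
Let $\chi$ be a smooth even real bump, supported in $[-1,1]$ and equal to $1$ near $0$. Put
\[
E_\beta=\chi(V_1/i)\chi(V_2/i)\chi(V_3/i)\,e^{i\phi_\beta},\qquad E_0=1 .
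\]

\begin{lem}\label{gauge}
For every $k$ we have $|V^k(E_\beta-e^{i\phi_\beta})|\lesssim_kN^{-100}\|z\|$. If $g$ has frequencies in $\beta$, then
\begin{equation}\label{comm}
[\cL,E_\beta]g=2i\xi_\beta z_\beta E_\beta g-i\sum_{j=1,2}(V_j\phi_\beta)\,E_\beta\,(\partial_j\omega_\beta)(D)g+e,
\end{equation}
where $\|e\|_2\lesssim\|z\|\,\|g\|_{X^b}$. A fixed constant multiple of $E_\beta$ is an amplitude.
\end{lem}

\begin{proof}
By \eqref{ellip}, the symbols of $V_1,V_2,V_3$ are $O(N^{-\al}|\omega_\beta|)=O(N^{-\kappa})$ on the Fourier support of $\phi_\beta$. So for $k\ne0$, the function $V^k\phi_\beta$ is a free wave with
\begin{equation}\label{Vphi}
|\widehat{V^k\phi_\beta}|\lesssim N^{1-\al-\kappa(|k|-1)}|\hat z| .
\end{equation}
Its frequencies satisfy $|\xi|+|m|\lesssim1$, and this set has measure $O(N^{\al/2})$. Since $1-\al+\frac\al4=-\varepsilon$, Cauchy--Schwarz gives $|V^k\phi_\beta|\lesssim N^{-\kappa|k|}\|z\|$. The same bound then holds for $V^ke^{i\phi_\beta}$. Using it for large $|k|$, we obtain the first assertion.

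Next, $[\cL,E_\beta]=N^\al(V_3E_\beta)-i[\omega_\beta(D),E_\beta]$. Expand $\omega_\beta(\zeta+\zeta')-\omega_\beta(\zeta)$ to first order in the frequency $\zeta'$ of $E_\beta$, and use $V_jE_\beta=i(V_j\phi_\beta)E_\beta+O(N^{-100}\|z\|)$. This produces the two displayed terms of \eqref{comm}.

By \eqref{symb} and (F3), the Taylor remainder is $N^{\al-1}$ times an average of products of translates of $g$ and of $V^kE_\beta$, with $|k|=2$. We have
\[
|V^kE_\beta|\lesssim|V^k\phi_\beta|+\sum_j|V_j\phi_\beta|+N^{-100}\|z\| .
\]
The bound for $e$ now follows from \eqref{Vphi} and \eqref{lowhigh}.

Finally, \eqref{comm} and \eqref{lowhigh} give $\|[\cL,E_\beta]g\|_2\lesssim N^{1-\al/4}\|z\|\,\|g\|_{X^b}$. Since $1-\frac\al4<\frac\al2$, property (iii) holds up to a constant. So does (i), and (ii) holds by construction.
\end{proof}

Define
\[
\cE g=\sum_\beta P_\beta(E_\beta g_\beta),\qquad
\cR g=\sum_\beta P_\beta[\cL,E_\beta]g_\beta-2\partial_x(z\,\cE g).
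\]
Then
\begin{equation}\label{conj}
\cL\cE g-2\partial_x(z\,\cE g)=\cE\cL g+\cR g .
\end{equation}

\subsection{Very low frequencies and the remainder}
\begin{lem}\label{low}
Let $N\gtrsim N_0^3$, $M\le N_0$, $0\le L\le MN^\al$ and $|\sigma_0|\le L/2$. Let $v=\sum v_\beta$ and $w=\sum w_\gamma$ be gauged waves of frequencies $N$ and $\sim N$, with profiles $g$ and $h$. Let $f$ and $f_\beta$ be free waves such that $|\hat f_\beta|\le|\hat f|$ and $\hat f_\beta$ is supported in $\{|\xi|\le M,\ |\omega_\beta|\ge L\}$. Then
\[
\Big|\sum_\beta\int e^{i\sigma_0t}f_\beta v_\beta\bar w\Big|\lessapprox
M^{1/4}N^{-\al/4}\min\Big(1,\frac{N^{\al/2}}L\Big)\|f\|\,\|g\|_{X^b}\|h\|_{Y'} .
\]
\end{lem}

\begin{proof}
Replace all Fourier transforms by their absolute values, and use \eqref{lowhigh} and (F2). This bounds the left side by
\begin{equation}\label{crude}
\lessapprox M^{1/4}\|f\|\min\big(\|g\|_{X^b}\|h\|_2,\ \|g\|_2\|h\|_{X^b}\big).
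\end{equation}
A profile of modulation $\gtrsim N^{\al+1}$ gains $N^{-(\al+1)/2+C\kappa}\lessapprox N^{-3\al/4}$ in $L^2$. For such parts \eqref{crude} suffices. We may therefore assume that $h$ has modulation at most $N^{\al+1}$, so that $\|h\|_{X^b}\lessapprox\|h\|_{Y'}$.

Consider the part of $f_\beta$ with $|m|\ge N^{1/2}$. There $|\Omega|\gtrsim N^{\al+1}/N_0\gg N^\al+|\sigma_0|$, by \eqref{res2}. By (F1), one of the profiles has modulation $\gtrsim N^{\al+1}/N_0$, and \eqref{crude} suffices again.

So we assume $|m|\le N^{1/2}$ on the support of $\hat f_\beta$. Each $\beta$ now interacts with $O(1)$ boxes $\gamma$, and conversely. It is enough to treat one pair. Since amplitudes are bounded, \eqref{lowhigh} gives
\begin{equation}\label{one}
\|f_\beta v_\beta\|_2\lesssim M^{1/4}N^{-\al/4}\|f\|\,\|g_\beta\|_{X^b},
\end{equation}
and similarly for $f_\beta w_\gamma$. This settles the case $L\le N^{\al/2}$. It also settles the parts of $g_\beta$ and $h_\gamma$ with modulation above $N^\al$, which gain $N^{-\al/2}$ in $L^2$.

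For what remains we may use \eqref{Lv}. Let $\zeta'$ and $\zeta$ be the frequencies of $f_\beta$ and $v_\beta$. The modulations of $w_\gamma$ and $v_\beta$ differ by
\[
H=\sigma_0+\omega_\beta(\zeta')-\big(\omega_\beta(\zeta+\zeta')-\omega_\beta(\zeta)\big).
\]
By \eqref{symb} and \eqref{ellip}, the last bracket is $O(N^{-1/2}|\omega_\beta(\zeta')|)$, and each $\zeta$-derivative gains another $N^{-1/2}$. Hence $1/H$ satisfies the hypothesis of (F3) with $A=1/L$. Write $1=H/H$, and let the numerator act as $\cL$ on $w_\gamma$ or on $v_\beta$. Estimate that factor by \eqref{Lv} and the product of the other two by \eqref{one}. This gives the gain $N^{\al/2}/L$.
\end{proof}

By \eqref{ellip}, a piece with $|\xi|\sim M$ satisfies the hypothesis with $L\sim MN^\al$. We also have
\begin{equation}\label{Msum}
\sum_{M\in2^\Z}M^{1/4}N^{-\al/4}\min\big(1,M^{-1}N^{-\al/2}\big)\lesssim N^{-3\al/8}=N^{-\frac12-\frac\varepsilon2}.
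\end{equation}
So a free wave of low frequency can absorb half a derivative.

\begin{prop}\label{rem}
$\|\cR g\|_{Z^s}\lesssim\|z\|\,\|g\|_{Y^s}$.
\end{prop}

\begin{proof}
The operator $\cR$ moves $\xi$ by at most $1$, so we take $s=0$. The components with $\beta=0$ or $N\le N_0^3$ are covered by \eqref{ZL2}, \eqref{lowlow} and Lemma \ref{gauge}. Fix $N>N_0^3$ and put $v_\beta=E_\beta g_\beta$. By \eqref{comm}, the contribution of $\beta$ is
\begin{align*}
&\big\{2i\xi_\beta P_\beta(z_\beta v_\beta)-2\partial_x(z_\beta P_\beta v_\beta)\big\}
-i\sum_{j=1,2}P_\beta\big(V_j\phi_\beta\cdot E_\beta(\partial_j\omega_\beta)(D)g_\beta\big)\\
&\qquad-2\partial_x\big((z-z_\beta)P_\beta v_\beta\big)+P_\beta e .
\end{align*}
The last term is covered by \eqref{ZL2}. We test the others against a gauged wave.

The first term has the symbol $2i\xi_\beta\chi_\beta(\zeta+\zeta')-2i(\xi+\xi')\chi_\beta(\zeta)$, where $|\xi'|+|m'|\lesssim1$. It satisfies (F3) with $A=N^{1/2}$. The second term has size $N^{1-\al}N^{\al-1/2}=N^{1/2}$ in the same sense, by \eqref{Vphi} and \eqref{symb}. Lemma \ref{low} and \eqref{Msum} give both terms the factor $N^{-\varepsilon/2+C\kappa}$.

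In the third term the derivative costs $N$. For the part of $z$ with $|\omega_\beta|>N^{\al-\kappa}$, Lemma \ref{low} with $M=1$ gives $N^{1-3\al/4+C\kappa}$. The other part of $z-z_\beta$ has $|\xi|\le N^{-10}$, and we use the lemma with $M=N^{-10}$ and $L=0$. All these factors are summable in $N$.
\end{proof}

\subsection{Proof of the main estimate \eqref{quadest}}\label{secquad}
The output frequency is at most a constant times the larger input frequency, so we take $s=0$. If both inputs have frequency $O(N_0^3)$, we use \eqref{ZL2} and \eqref{lowlow}.

For the rest we argue by duality. Let $g^3$ be the profile of the test function, and normalize $\|g^1\|_Y=\|g^2\|_Y=\|g^3\|_{Y'}=1$. Split the components $\beta=0$ dyadically in $\xi$. We are led to
\[
I=N_3\Big|\int u_1u_2\bar u_3\Big|,
\]
where $u_j$ has frequency $N_j\in2^\Z$ and is either a gauged wave or a dyadic piece of a zero component. Let $N=\max N_j>N_0^3$ and $M=\min N_j$. Choose a factor of frequency $M$ and call it the low factor. The other two have frequency $\sim N$. It suffices to prove the summable bound
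\begin{equation}\label{goal}
I\lessapprox N^{-\varepsilon/2}\min(1,MN^\al)^{1/8}.
\end{equation}
Note that $\frac{\al+1}{2\al}>\frac34$ and $\frac{\al-1}{2\al}>\frac18$. In particular, for a profile of frequency $M$,
\begin{equation}\label{gain}
\|g\|_{X^b}\lesssim\min(1,M)^{3/4}\|g\|_Y .
\end{equation}

\subsubsection*{Case 1. The test function is not the low factor, and $g^3$ has modulation $\ge N^{\al+1}$}
Then $\|u_3\|_2\lessapprox N^{-(\al+1)/2}$. By Proposition \ref{robust}, \eqref{lowlow} and \eqref{gain},
\[
\|u_1\|_4\|u_2\|_4\lessapprox N^{\frac12-\frac\al4}\min(1,M)^{3/4}.
\]
Hence $I\lessapprox N^{-\varepsilon}\min(1,M)^{3/4}$. From now on we may assume that the profiles of both high factors have $X^b$ norm $\lessapprox1$.

\subsubsection*{Case 2. The low profile has $\jb\sigma\ge cMN^\al$, where $c$ is a small constant}
On its support
\[
\rho\sim\jb\sigma^\kappa\big(\jb\sigma/M\big)^{\frac{\al+1}{2\al}},\qquad
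\jb\sigma/M\gtrsim\Gamma:=\max(N^\al,M^{-1}).
\]
If the low factor is an input, then $N_3$ times its $L^2$ norm is $\lesssim N\Gamma^{-\frac{\al+1}{2\al}}\le\Gamma^{-\frac{\al-1}{2\al}}$. If it is the test function, this quantity is $\lesssim\sup M\rho/\jb\sigma\lessapprox\Gamma^{-\frac{\al-1}{2\al}}$. Applying Proposition \ref{robust} to the high factors, we get
\[
I\lessapprox N^{\frac12-\frac\al4}\Gamma^{-\frac{\al-1}{2\al}}=N^{-\varepsilon}\min(1,MN^\al)^{\frac{\al-1}{2\al}} .
\]

In the remaining cases the low profile has $\jb\sigma<cMN^\al$, so $MN^\al\ge1$. Let $B$ be $N_3$ times its $X^b$ norm. From \eqref{gain} and the definition of $Y'$,
\begin{equation}\label{B}
B\lessapprox
\begin{cases}
N\min(1,M)^{3/4}&\text{if the low factor is an input},\\
M(N/M)^{1/2}&\text{if it is the test function}.
\end{cases}
\end{equation}

\subsubsection*{Case 3. The low factor is a gauged wave}
Then $M\ge N_0$, so the shifts in (F1) are much smaller than $|\Omega|\gtrsim MN^\al$. Hence one of the high profiles has modulation $\gtrsim MN^\al$. Put that factor in $L^2$ and apply Proposition \ref{robust} to the other two:
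\[
I\lessapprox B\,(MN^\al)^{-1/2}M^{1/2}N^{-\al/4}=BN^{-3\al/4}\lessapprox N^{-\varepsilon}.
\]

\subsubsection*{Case 4. The low factor comes from a zero component}
Decompose it by \eqref{super}, and apply Lemma \ref{low} with $L=2cMN^\al$. This gives
\[
I\lessapprox B\,M^{1/4}N^{-\al/4}\min\big(1,M^{-1}N^{-\al/2}\big).
\]
With the first line of \eqref{B}, this is $\lessapprox N^{-\varepsilon}$. With the second line, it is $\lessapprox N^{-\varepsilon/2}$ by \eqref{Msum}.

This proves \eqref{goal} and Proposition \ref{quad}. \qed

\subsection{Conclusion of the proof}
\subsubsection*{Step 1. A right inverse of $\cE$}
Put $\cF F=\big(\one_\beta(D)(E_\beta^{-1}P_\beta F)\big)_\beta$. Multiplication by $E_\beta$ cannot move a frequency from outside $\beta$ into the support of $\chi_\beta$. Therefore $\cE\cF=\sum P_\beta^2=I$. Both operators act at each fixed time and are uniformly bounded on $L^2$.

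If $|V^ka|\le A$ for $|k|\le2$, then
\begin{equation}\label{rough}
\|\one_\beta(D)(aP_\beta F)\|_{\cN}\lesssim AN^\al\|P_\beta F\|_{\cN}.
\end{equation}
To see this, split $a$ dyadically in the joint spectrum of $V_1,V_2,V_3$. The $j$th piece is $O(4^{-j}A)$. Between frequencies of $\beta$ it moves the modulation by $O(2^jN^\al)$, so it changes the weight by at most this factor.

By Lemma \ref{gauge}, \eqref{rough} applies to $a=E_\beta^{-1}-\bar E_\beta$ with $A\lesssim N^{-100}$. Hence $\|\cF F\|_{\cN^s}\lesssim\|F\|_{Z^s}$.

\subsubsection*{Step 2. Existence}
Put $F(g)=\partial_x\big((\cE g)^2+\psi z^2\big)-\cR g$, and
\[
\Phi_{u_0}(g)=\psi(t)S(t)\cF(0)w_0+\psi(t)\int_0^tS(t-t')\,\cF F(g)(t')\,dt' .
\]
The weight $\rho$ is comparable to $\jb\sigma^b+|\xi|^{-\frac{\al+1}{2\al}}\jb\sigma^{b+\frac1{2\al}}$, and both powers of $\jb\sigma$ lie in $(\frac12,1)$. So the standard linear estimates \cite[Section 2.6]{TaoBook} show that the Duhamel term maps $\cN^s$ to $Y^s$. The first term is in $Y^s$ because $w_0$ has no frequencies $|\xi|\le1$. By Propositions \ref{quad} and \ref{rem}, and by \eqref{lowlow} for $z^2$,
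\begin{align*}
\|\Phi_{u_0}(g)\|_{Y^s}&\lesssim\|u_0\|_{H^{s,0}}+(\delta_0+\|g\|_{Y^0})\|g\|_{Y^s},\\
\|\Phi_{u_0}(g)-\Phi_{u_0}(g')\|_{Y^0}&\lesssim(\delta_0+\|g\|_{Y^0}+\|g'\|_{Y^0})\|g-g'\|_{Y^0}.
\end{align*}
For small $\delta_0$, the map $\Phi_{u_0}$ is a contraction on a ball of radius $C\delta_0$ in $Y^0$, uniformly in $u_0$. Its fixed point satisfies $\|g\|_{Y^s}\lesssim\|u_0\|_{H^{s,0}}$.

On $[-1,1]$ we have $\cL g=\cF F(g)$. By \eqref{conj} and Step 1, $w=\cE g$ solves \eqref{weq}. Thus $u=z+\cE g\in C([-1,1];L^2)$ solves \eqref{kp}. It is real: we have $E_{-\beta}=\bar E_\beta$, so the iteration preserves the relation $g_{-\beta}=\bar g_\beta$.

\subsubsection*{Step 3. Continuity}
The space $Y^0$ does not depend on the data. Let $u_0'$ be another datum, and mark the objects built from it by primes. Cauchy--Schwarz gives $|\phi_\beta-\phi_\beta'|\lesssim N^{12}\|z-z'\|$. The same bound follows for $E_\beta-E_\beta'$ and $E_\beta^{-1}-(E_\beta')^{-1}$, and for their $V$-derivatives.

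Any bounded $a$ with property (ii) satisfies $\|[\cL,a]g_\beta\|_2\lesssim N^\al\|a\|_\infty\|g_\beta\|_2$. So $E_\beta-E_\beta'$ is $CN^{13}\|z-z'\|$ times an amplitude. Now estimate the difference of the quadratic terms by Proposition \ref{quad}, and $\cF-\cF'$ by \eqref{rough}. Estimate $\cR-\cR'$ term by term from its definition, using \eqref{ZL2}, \eqref{lowhigh}, \eqref{lowlow} and (F2). No term loses more than $N^{20}$. For $g$ in the ball, this gives
\begin{multline}\label{lip}
\|\Phi_{u_0}(g)-\Phi_{u_0'}(g)\|_{Y^0}+\|(\cE-\cE')g\|_{L^\infty_tL^2}\\
\lesssim\|u_0-u_0'\|_2\big(1+\|w_0\|_{H^{20,0}}+\|g\|_{Y^{20}}\big).
\end{multline}
For fixed $z$, the quantities $\Phi_{u_0}(g)$ and $\cE g$ are Lipschitz in $(w_0,g)\in L^2\times Y^0$, uniformly in $z$. By density and \eqref{lip}, they are continuous in $u_0\in L^2$ for every fixed $g$ in the ball. The uniform contraction principle shows that $u_0\mapsto u$ is continuous from $\{\|u_0\|_2\le\delta_0\}$ to $C([-1,1];L^2)$.

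\subsubsection*{Step 4. Conservation and global existence}
Let $u_0\in\mathcal H:=H^{20,0}\cap H^{0,1}$. The construction commutes with translations in $y$. Taking $u_0'$ to be a translate of $u_0$ in \eqref{lip}, we get $u\in L^\infty([-1,1];\mathcal H)$. Functions in $\mathcal H$ are bounded, and so are their $x$-derivatives. So $\partial_x(u^2)\in L^\infty_tL^2$, and the energy identity shows that $\|u(t)\|_2$ is constant.

By Step 3, the $L^2$ norm is conserved for all data. We can therefore iterate the construction. This gives a global continuous flow on $L^2$ that preserves $\mathcal H$.

\subsubsection*{Step 5. Smooth data}
For $u_0\in H^\infty$, the classical energy method (see \cite[Section 1]{HST}) gives a local $H^\infty$ solution, which continues as long as $\nabla u$ stays bounded. Two solutions in $L^\infty_t\mathcal H$ satisfy
\[
\frac d{dt}\|u-u'\|_2^2=\int\partial_x(u+u')\,(u-u')^2 .
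\]
Hence the smooth solution is unique and agrees with ours.

Fix a bounded part of its lifespan. There $u$ is bounded in $\mathcal H$. The inequality $\frac d{dt}\|\partial_x^ku\|_2\lesssim\|u_x\|_\infty\|\partial_x^ku\|_2$ bounds all $x$-derivatives. Sobolev embedding and interpolation give
\[
\|u_y\|_4\|u_{xy}\|_4\lesssim\|u\|_{H^{2,5/4}}^2
\le\|u\|_{H^{12,0}}^{1/3}\big(\|u\|_{H^{0,1}}\|u\|_{H^{0,2}}\big)^{5/6}.
\]
Therefore
\[
\frac d{dt}\|u_{yy}\|_2\lesssim\|u_x\|_\infty\|u_{yy}\|_2+\|u_yu_{xy}\|_2\lesssim_u1+\|u_{yy}\|_2 .
\]
So $u$ stays bounded in $H^{20,0}\cap H^{0,2}$, which controls $\|\nabla u\|_\infty$. The smooth solution is thus global. Undoing the scaling completes the proof of Theorem \ref{main}. \qed

\appendix
\section{On sharpness of \eqref{bil} and of the exponent $\frac43$}\label{app}
\subsection{The bilinear estimate}
Let $N^{-\al/2}\ll M\ll N$. First let $\hat f$ and $\hat g$ be the indicators of
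\[
[M/2,M]\times[0,MN^{\al/2}]\quad\text{and}\quad[N-M,N]\times[0,MN^{\al/2}].
\]
Both sets have measure $\sim\mu:=M^2N^{\al/2}$, and $\omega$ varies by $O(MN^\al)$ on each. So both waves have modulus $\sim\mu$ on a set of measure $\sim(\mu MN^\al)^{-1}$ at the origin. The square of the constant in \eqref{bil} is therefore at least $c\mu/(MN^\al)=cMN^{-\al/2}$.

Next put $\zeta_2=(3N/4,0)$. Choose $\zeta_1$ with $\eta_1\in\lambda^{-1}\Z$, $\xi_1\in[0.6M,0.9M]$ and $r_1=r_2$. Let $\hat f,\hat g$ be the indicators of horizontal segments of length $\ell=M^{1/2}N^{-\al/2}$ centered at $\zeta_1,\zeta_2$. On both segments $|\partial_\xi^2\omega|\lesssim\ell^{-2}$, and the two waves travel together. After normalization in $L^2$, both have modulus $\sim(\ell/\lambda)^{1/2}$ on a common set of measure $\sim\lambda/\ell$. The square of the constant is therefore at least $c\ell/\lambda$.

\subsection{Failure of the quadratic estimate for $\al<\frac43$}
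Let $A=[N,2N]\times[0,N^{1+\al/2}]$ and $\hat f=\one_{A\cup(-A)}$, so that $\|f\|_2^2\sim\mu:=N^{2+\al/2}$. The second Picard iterate is
\[
u^{(2)}(t)=\int_0^tS(t-t')\,\partial_x\big(S(t')f\big)^2\,dt' .
\]
For $\zeta\in[\frac52N,\frac72N]\times[\frac12N^{1+\al/2},\frac32N^{1+\al/2}]$ we have
\[
e^{-it\omega(\zeta)}\hat u^{(2)}(t,\zeta)=c\,\xi\int_{A\cap(\zeta-A)}\frac{1-e^{-it\Omega}}\Omega\,d\zeta_1 ,
\]
where $\Omega\sim N^{\al+1}$ is positive by \eqref{res}. Fix $T>0$. For large $N$, the average of this expression over $t\in[0,T]$ has modulus $\gtrsim N^{-\al}\mu$. Hence
\[
\sup_{0\le t\le T}\|u^{(2)}(t)\|_2\gtrsim N^{-\al}\mu^{3/2}\sim N^{1-\frac{3\al}4}\|f\|_2^2 ,
\]
and the factor $N^{1-3\al/4}$ is unbounded when $\al<\frac43$.

\end{document}
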